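\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\bm{X}}
\newcommand{\et}{\bm{e}_{\rm t}}
\newcommand{\en}{\bm{e}_{\rm n}}
\newcommand{\p}{\partial}
\newcommand{\ok}{\overline\kappa}
\newcommand{\tk}{\widetilde\kappa}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks

\begin{document}
\title[Viscoelastic resistive force theory at large amplitude]{Viscoelastic resistive force theory at large amplitude: global well-posedness and multiple swimming strokes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Ohm's model of a planar inextensible filament in a linearly viscoelastic fluid, driven by a preferred curvature. We prove global well-posedness for finite-energy data and forcing of any size, and we find the exact relaxation rate. Every time-periodic forcing produces a periodic stroke. If the time derivative of the forcing lies below an explicit constant, independent of the amplitude, the period and the viscoelastic parameters, this stroke is unique and attracts all solutions. Without such a condition uniqueness fails, in a Newtonian fluid as well: a single smooth forcing can have arbitrarily many periodic strokes, each turning the swimmer at a different rate.
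\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The beat of a flexible flagellum results from a balance of internal actuation, elasticity and fluid drag. When the fluid has memory, the same actuation gives a different beat and therefore a different swimming speed \cite{FWP,TG}. Ohm \cite{Ohm} captured this effect with a closed system of equations on the filament. For a small preferred curvature, she established local well-posedness, global well-posedness for small data, and the existence of a unique small periodic solution, from which she computed the swimming speed. Here we determine what survives of this theory when nothing is small.

More is known in a Newtonian fluid. The small-data theory is due to Mori and Ohm \cite{MO}. Oelz \cite{Oelz} proved global existence and exponential straightening for isotropic drag, and Alouges et al.\ \cite{ALLM} obtained global solutions as limits of $N$-link chains. The closest work to ours is that of Albritton and Ohm \cite{AO}. They prove global well-posedness of the unforced Newtonian equation in the energy space. They also prove the existence of a planar periodic solution for every periodic preferred curvature in $C_tH^1_s\cap C^1_tL^2_s$, with no assertion of uniqueness. Nonlocal Newtonian models are treated in \cite{Ohm26,Zhou}. We know of no global large-data result for the viscoelastic model.

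We first remove all smallness assumptions from the well-posedness theorem of \cite{Ohm}, and we require no spatial derivative of the forcing. One difficulty is that the memory variable, and with it the curvature, is not smoothed by the flow. We therefore work with the total bending moment. Eliminating the tension variationally leaves a symmetric operator acting on this moment, which obeys coercivity and Lipschitz bounds with constants independent of the shape of the filament.

We then consider periodic forcing. Existence of a periodic solution and the Newtonian limit hold without restriction, and uniqueness holds under an explicit bound on the speed of actuation alone. It is natural to ask whether this last hypothesis can be dropped. We show that it cannot, and that the number of periodic solutions has no upper bound. Symmetry breaking has been found numerically for flagella by Gad\^elha et al.\ \cite{GGSK}, and multiple periodic solutions for three-link swimmers by Zigelman et al.\ \cite{ZBO}. To our knowledge, ours is the first proof of nonuniqueness for the filament PDE, viscoelastic or Newtonian.

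\subsection{The model}
Let $\X(s,t)\in\R^2$, $s\in I=[0,1]$, be a curve parameterized by arclength, with tangent $\et=\X_s=(\cos\theta,\sin\theta)$, normal $\en=(-\sin\theta,\cos\theta)$ and curvature $\kappa=\theta_s$. Fix a drag anisotropy $\gamma\ge0$, a polymer viscosity $\mu\ge0$ and a relaxation time $\delta>0$, and abbreviate
\[ a=1+\mu,\qquad \beta=1+\gamma. \]
Given a preferred curvature $\kappa_0(s,t)$, the model of \cite{Ohm} is
\begin{equation}\label{eq:model}
\begin{aligned}
\dot\X&=-a({\bf I}+\gamma\et\et^{\rm T})\Big(\X_{sss}-\tau\X_s-(\kappa_0)_s\en-\frac{\mu}{a}\xi_s\en\Big)_s,\\
\delta\dot\xi&=\kappa-\kappa_0-\xi,\qquad |\X_s|^2=1.
\end{aligned}
\end{equation}
Here $\tau$ is the tension and $\xi$ is the memory variable. At $s=0,1$ the quantities $\kappa-\kappa_0$, $(\kappa-\kappa_0)_s$, $\tau+\kappa^2$, $\xi$ and $\xi_s$ vanish. The Newtonian equation is the case $\mu=0$, in which $\xi$ decouples.

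\subsection{Analytical setup}
We write $\norm{\cdot}$ for the norm of $L^2=L^2(I)$, and $(\cdot,\cdot)$ for its inner product and for duality pairings. Primes, like subscripts $s$, denote arclength derivatives. Let $V=H^2_0(I)$, with $\norm{\phi}_V=\norm{\phi''}$. Set
\[ \ok=\kappa-\kappa_0,\qquad z=\ok-\xi,\qquad m=\ok+\mu z=a\ok-\mu\xi,\qquad \sigma=a(\tau+\kappa^2). \]
We call $m$ the total bending moment. Since $\X_{sss}=\kappa_s\en-\kappa^2\et$, the first equation of \eqref{eq:model} reads
\begin{equation}\label{eq:NW}
\dot\X=-N\en+W\et,\qquad N=m_{ss}-\kappa\sigma,\qquad W=\beta(\sigma_s+\kappa m_s).
\end{equation}
Differentiating in $s$ and taking components gives $\dot\theta=-N_s+\kappa W$ and the tension equation
\begin{equation}\label{eq:tension}
W_s+\kappa N=0,\qquad \sigma\in H^1_0(I).
\end{equation}
For $\kappa\in L^2$ and $m\in V$, equation \eqref{eq:tension} has a unique weak solution $\sigma=\sigma[\kappa,m]$ (Lemma \ref{lem:tension}). With this $\sigma$ we define $\mc L_\kappa:V\to V^*$ by
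\begin{equation}\label{eq:L}
(\mc L_\kappa m,\chi)=\int_0^1(N\chi''+\kappa W\chi')\,ds,\qquad |m|_\kappa^2=(\mc L_\kappa m,m).
\end{equation}
In particular $\mc L:=\mc L_0$ is $\p_s^4$ with clamped boundary conditions, and $|\cdot|_0=\norm{\cdot}_V$. The system becomes
\begin{equation}\label{eq:sys}
\dot\kappa+\mc L_\kappa m=0,\qquad a\delta\,\dot\xi+\xi=m,\qquad \kappa=\kappa_0+\frac{m+\mu\xi}{a}.
\end{equation}
A \emph{solution} on $[0,T]$ is a pair $(\ok,\xi)\in C([0,T];L^2\times L^2)$ with $m\in L^2(0,T;V)$ that satisfies \eqref{eq:sys} in the sense of distributions. The second equation gives
\begin{equation}\label{eq:xi}
\xi(t)=e^{-t/(a\delta)}\xi^{\rm in}+\frac1{a\delta}\int_0^te^{-(t-t')/(a\delta)}m(t')\,dt'.
\end{equation}
If $\xi^{\rm in}\in V$, all the boundary conditions of \eqref{eq:model} therefore hold. For rougher $\xi^{\rm in}$, the ones that retain a meaning are $m=m_s=\sigma=0$, which say that the ends carry no force or torque.

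A solution and an initial curve determine the motion. Let $\chi_0=3s^2-2s^3$, and define $\theta$ from its initial value by
\begin{equation}\label{eq:theta}
\theta_s=\kappa,\qquad \frac{d}{dt}(\theta,\chi_0')=\int_0^1(N\chi_0''+\kappa W\chi_0')\,ds.
\end{equation}
Each element of $H^1_0$ has the form $c\chi_0'+\chi'$ with $\chi\in V$, so $\dot\theta=-N_s+\kappa W$ in $H^{-1}$. With \eqref{eq:tension} this gives $\p_t\et=(-N\en+W\et)_s$. Integrating \eqref{eq:NW} in time thus produces a curve $\X\in C_tH^2_s\cap H^1_tL^2_s$ with $\X_s=\et$. For a $T$-periodic solution, the \emph{mean angular velocity}
\[ \Omega=\frac{\theta(s,t+T)-\theta(s,t)}{T} \]
is independent of $s$ and $t$.

The energy found in \cite{Ohm} is
\[ E=\norm{\ok}^2+\mu\norm{z}^2=\frac{\norm m^2+\mu\norm\xi^2}{a}. \]
To describe its decay, let $\lambda(\kappa)=\min\{|\phi|_\kappa^2:\phi\in V,\ \norm\phi=1\}$. Thus $\lambda(0)=\lambda_1\approx500.6$ is the first eigenvalue of $\mc L$. Define
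\begin{equation}\label{eq:nu}
\lambda_*=(2\alpha)^4\approx197.8,\qquad \nu(\lambda)=\min_{x^2+\mu y^2=1}\Big(\lambda(x+\mu y)^2+\frac\mu\delta y^2\Big),\qquad \nu_*=\nu(\lambda_*),
\end{equation}
where $\alpha\approx1.8751$ is the first positive root of $\cos\alpha\cosh\alpha=-1$. If $\mu=0$, then $\nu(\lambda)=\lambda$. If $\mu>0$, then $\nu(\lambda)$ is the smaller root of
\begin{equation}\label{eq:char}
\delta\nu^2-(1+a\delta\lambda)\nu+\lambda=0.
\end{equation}

\subsection{Statement of results}
\begin{theorem}[Global well-posedness]\label{thm:gwp}
Let $\kappa_0\in H^1_{\rm loc}([0,\infty);L^2)$ and $(\ok^{\rm in},\xi^{\rm in})\in L^2\times L^2$.
\begin{enumerate}
\item[(a)] The system \eqref{eq:sys} has a unique global solution with these data. For each $T$, the map from $(\ok^{\rm in},\xi^{\rm in},\kappa_0)\in L^2\times L^2\times H^1(0,T;L^2)$ to $(\ok,\xi)\in C([0,T];L^2\times L^2)$ is Lipschitz on bounded sets. Moreover,
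\begin{equation}\label{est:E}
\sqrt{E(t)}\le e^{-\nu_*t}\sqrt{E(0)}+\sqrt a\int_0^te^{-\nu_*(t-t')}\norm{\dot\kappa_0(t')}\,dt'.
\end{equation}
\item[(b)] For each $T$,
\begin{equation}\label{est:smooth}
\sup_{0<t\le T}t\norm{m(t)}_V^2+\int_0^Tt\norm{\dot\kappa}^2\,dt\le C,
\end{equation}
where $C$ depends only on $T,\gamma,\mu$ and bounds for $E(0)$ and $\norm{\kappa_0}_{H^1(0,T;L^2)}$. If $\xi^{\rm in}\in H^1$, then $\ok,\xi\in C((0,T];H^1)$ and $t^{1/4}(\norm{\ok}_{H^1}+\norm\xi_{H^1})$ is bounded on $(0,T]$. If $\xi^{\rm in}\notin H^1$, then $\xi(t)\notin H^1$ for all $t$.
\item[(c)] If $\kappa_0$ is independent of time and $\nu_0=\nu(\lambda(\kappa_0))$, then
\begin{equation}\label{est:decay}
\sqrt{E(t)}\le\exp\Big(\frac{\nu_0}{\nu_*}\sqrt{\beta E(0)}\Big)\,e^{-\nu_0t}\sqrt{E(0)}.
\end{equation}
The rate is optimal: there are arbitrarily small data in $V\times V$ with $\inf_{t\ge0}e^{\nu_0t}\sqrt{E(t)}>0$. The infimum of $\nu_0$ over $\kappa_0\in L^2$ is $\nu_*$, so the rate in \eqref{est:E} is optimal too.
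\end{enumerate}
\end{theorem}

\begin{theorem}[Periodic solutions]\label{thm:per}
Let $T>0$ and let $\kappa_0\in H^1_{\rm loc}(\R;L^2)$ be $T$-periodic.
\begin{enumerate}
\item[(a)] The system \eqref{eq:sys} has a $T$-periodic solution.
\item[(b)] Suppose that
\begin{equation}\label{eq:threshold}
\sqrt{1+\gamma}\;\norm{\dot\kappa_0}_{L^\infty(\R;L^2)}\le\tfrac34\lambda_*.
\end{equation}
Then the periodic solution is unique, and every solution converges to it exponentially in $L^2\times L^2$.
\item[(c)] For each $\delta\in(0,1]$, let $(\ok^\delta,\xi^\delta)$ be any $T$-periodic solution. Then
\[ \norm{\ok^\delta-\xi^\delta}_{L^2(0,T;L^2)}\le C\delta \]
with $C$ independent of $\delta$. Unless $\dot\kappa_0\equiv0$, the left side is also at least $c\delta$ for some $c>0$ and all small $\delta$. Every sequence $\delta\to0$ has a subsequence along which $\ok^\delta$ and $\xi^\delta$ converge in $C([0,T];H^1)$ to a periodic solution of the Newtonian equation. Under \eqref{eq:threshold}, the whole family converges.
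\end{enumerate}
\end{theorem}

\begin{theorem}[Arbitrarily many strokes]\label{thm:many}
Let $\gamma>0$, $\mu\ge0$, $\delta>0$ and $n\ge1$. For every sufficiently large $\omega$ there is a $\kappa_0\in C^\infty(I\times\R)$, with $\kappa_0(s,t+\pi/\omega)=-\kappa_0(s,t)$, for which \eqref{eq:sys} has at least $2n+1$ solutions of period $2\pi/\omega$. Their mean angular velocities are
\[ 0,\ \pm\Omega_1,\ \dots,\ \pm\Omega_n,\qquad 0<\Omega_1<\dots<\Omega_n. \]
\end{theorem}

Taking $\omega$ to be a multiple of $2\pi/T$, we see that for every $T>0$ the number of $T$-periodic solutions is unbounded as the forcing varies. Theorems \ref{thm:gwp} and \ref{thm:per} are proved in section \ref{sec:wp}, and Theorem \ref{thm:many} in section \ref{sec:swim}.

\section{Applications and remarks}
Condition \eqref{eq:threshold} restricts neither the size of $\kappa_0$ nor $T$, $\mu$ or $\delta$. For $\gamma=1$ it allows $\norm{\dot\kappa_0}$ up to about $104.9$. It thus covers $\kappa_0=F_1\cos\omega t+F_2\sin\omega t$ for any orthonormal $F_1,F_2$ at the frequency $\omega=32\pi$ used in the simulations of \cite{Ohm}. For small forcing, it shows that the stroke underlying the swimming formula \cite[Theorem 1.3]{Ohm} is approached from every initial shape. By Theorem \ref{thm:many}, no formula in terms of $\kappa_0$ alone can describe the periodic swimming motion for all forcing.

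Theorem \ref{thm:gwp} also corrects two points in \cite[Theorem 1.1]{Ohm}, as stated in the arXiv version. First, that theorem gives $\xi(t)\in H^1$ for $t>0$ from $L^2$ data. By \eqref{eq:xi}, this requires $\xi^{\rm in}\in H^1$. Second, it gives the unforced decay rate $\min\{\lambda_1,1/(a\delta)\}$. For $\mu>0$, the polynomial \eqref{eq:char} is negative at $\nu=\lambda$ and at $\nu=1/(a\delta)$. The true rate $\nu(\lambda_1)$ is therefore strictly smaller. It equals the slowest decay rate of the linearized system, whose eigenvalues are computed in \cite{Ohm}.

\subsection{Discussion}
The strokes in Theorem \ref{thm:many} have curvature of order $\omega^{-1/2}$ in $L^2$. Nonuniqueness thus occurs among nearly straight filaments, and it is unrelated to self-intersection. We do not determine whether these strokes are stable. Their construction uses $\gamma>0$, the same anisotropy that makes swimming possible. We do not claim that the factor $\frac34$ in \eqref{eq:threshold} is optimal, and we consider only planar motion.

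\section{Well-posedness and periodic solutions}\label{sec:wp}
We use the following standard facts \cite[Chapter III]{Temam}. The space $L^2(0,T;V)\cap H^1(0,T;V^*)$ embeds continuously in $C([0,T];L^2)$ and compactly in $L^2(0,T;L^2)$, and its elements satisfy $\frac{d}{dt}\norm u^2=2(\dot u,u)$.

\subsection{Tension equation}
Coercivity of the dissipation is central to the Newtonian results of \cite{Oelz,AO}. We need it with a constant independent of the curve, along with a difference estimate of the same kind.

\begin{lemma}\label{lem:tension}
For $\kappa\in L^2$ and $m\in V$, equation \eqref{eq:tension} has a unique solution. The operators $\sigma[\kappa,\cdot]:V\to H^1_0$ and $\mc L_\kappa:V\to V^*$ depend analytically on $\kappa\in L^2$; the first is odd in $\kappa$ and the second is even. The operator $\mc L_\kappa$ is symmetric and coercive. For all $\kappa,\tk\in L^2$ and $\phi,\chi\in V$,
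\begin{align}
|\phi|_{\tk}&\le\big(1+\tfrac12\sqrt\beta\,\norm{\kappa-\tk}\big)|\phi|_\kappa,\label{est:equiv}\\
\big|((\mc L_\kappa-\mc L_{\tk})\phi,\chi)\big|&\le\sqrt\beta\,\norm{\kappa-\tk}\,|\phi|_\kappa\,|\chi|_{\tk}.\label{est:lip}
\end{align}
Finally, $\inf_{\kappa\in L^2}\lambda(\kappa)=\lambda_*$.
\end{lemma}

\begin{proof}
For $f=(\sigma,q)\in H^1_0\times H^1_0$, put
\[ \mc G_\kappa f=\big(q'-\kappa\sigma,\ \sqrt\beta\,(\sigma'+\kappa q)\big),\qquad \bm F=q\en-\sigma\et, \]
where $(\et,\en)$ is the frame of a curve with curvature $\kappa$. Then $\bm F\in H^1_0$, $|\bm F|=|f|$, and $\bm F'=(q'-\kappa\sigma)\en-(\sigma'+\kappa q)\et$. Hence $|\bm F'|\le|\mc G_\kappa f|$ pointwise, and $\norm f_{L^\infty}\le\frac12\norm{\bm F'}_{L^1}\le\frac12\norm{\mc G_\kappa f}$. It follows that
\begin{equation}\label{est:G}
\norm{(\mc G_\kappa-\mc G_{\tk})f}\le\sqrt\beta\,\norm{\kappa-\tk}\,\norm f_{L^\infty}\le\tfrac12\sqrt\beta\,\norm{\kappa-\tk}\,\norm{\mc G_\kappa f}.
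\end{equation}
Taking either curvature to be zero shows that $\norm{\mc G_\kappa f}$ is an equivalent norm on $H^1_0\times H^1_0$.

The weak form of \eqref{eq:tension} is $(\mc G_\kappa(\sigma,m'),\mc G_\kappa(\rho,0))=0$ for all $\rho\in H^1_0$. Its unique solution is the minimizer of $\sigma\mapsto\norm{\mc G_\kappa(\sigma,m')}$. This coercive linear problem depends polynomially on $\kappa\in L^2$, which gives analyticity. It is invariant under $(\kappa,\sigma)\mapsto(-\kappa,-\sigma)$, which gives the parities. By \eqref{eq:L},
\begin{equation}\label{eq:anyrho}
(\mc L_\kappa\phi,\chi)=\big(\mc G_\kappa(\sigma[\kappa,\phi],\phi'),\,\mc G_\kappa(\rho,\chi')\big)\qquad\text{for every }\rho\in H^1_0.
\end{equation}
Choosing $\rho=\sigma[\kappa,\chi]$ proves symmetry and shows that $|\phi|_\kappa=\min_\sigma\norm{\mc G_\kappa(\sigma,\phi')}$. Now \eqref{est:G} gives \eqref{est:equiv}, and hence coercivity.

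Next let $f=(\sigma[\kappa,\phi],\phi')$ and $g=(\sigma[\tk,\chi],\chi')$. By \eqref{eq:anyrho} and symmetry,
\begin{align*}
((\mc L_\kappa-\mc L_{\tk})\phi,\chi)&=(\mc G_\kappa f,\mc G_\kappa g)-(\mc G_{\tk}f,\mc G_{\tk}g)\\
&=(\mc G_\kappa f,(\mc G_\kappa-\mc G_{\tk})g)+((\mc G_\kappa-\mc G_{\tk})f,\mc G_{\tk}g).
\end{align*}
Applying \eqref{est:G} to $f$, and to $g$ with $\kappa$ and $\tk$ exchanged, proves \eqref{est:lip}.

For the last claim, recall that $\lambda_*$ is the first eigenvalue of a clamped--free beam of length $\frac12$ \cite[\S25]{LL}. That is, it is the minimum of $\int_0^{1/2}(Y'')^2\big/\int_0^{1/2}Y^2$ over $Y\in H^2$ with $Y(0)=Y'(0)=0$. Take $f$ as above and $Y(s)=\int_0^s|\bm F|$. Then $|\phi|\le Y$ and $|Y''|\le|\mc G_\kappa f|$, so $\lambda_*\int_0^{1/2}\phi^2\le\int_0^{1/2}|\mc G_\kappa f|^2$. The same holds on $[\frac12,1]$, and so $\lambda(\kappa)\ge\lambda_*$.

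The bound is approached by hairpins. Let $Y$ be the minimizer, and let $h\in H^1_0$ be the extension of $Y'$ that is even about $s=\frac12$. Let $\theta_j$ rise linearly from $0$ to $\pi$ on $[\frac12-\frac1j,\frac12+\frac1j]$ and be constant on either side. Then $\phi_j=\int_0^sh\cos\theta_j$ lies in $V$. Using the competitor $\sigma=-h\sin\theta_j$, we find
\[ |\phi_j|_{\theta_j'}^2\le\int_0^1(h')^2(1+\gamma\sin^2\theta_j)\,ds\to2\int_0^{1/2}(Y'')^2\,ds,\qquad \norm{\phi_j}^2\to2\int_0^{1/2}Y^2\,ds.\qedhere \]
\end{proof}

\subsection{Energy estimates}
Write $D=|m|_\kappa^2$ and $\mc D=D+\frac\mu\delta\norm z^2$.

\begin{lemma}\label{lem:energy}
Every solution satisfies \eqref{est:E} and
\begin{equation}\label{eq:energy}
\tfrac12\dot E+\mc D=-(\dot\kappa_0,m),\qquad \dot E+\mc D\le\lambda_*^{-1}\norm{\dot\kappa_0}^2.
\end{equation}
Given a second solution, marked by tildes, let
\[ w=m-\widetilde m,\qquad \eta=\xi-\widetilde\xi,\qquad g=\kappa_0-\tk_0,\qquad q=\frac{\norm w^2+\mu\norm\eta^2}{a}. \]
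Then
\begin{equation}\label{est:diff}
\dot q+\lambda_*\norm w^2\le\beta D\,(\sqrt q+\norm g)^2+2\norm{\dot g}\norm w.
\end{equation}
\end{lemma}

\begin{proof}
With $\zeta=\mu/(a^2\delta)$, the system \eqref{eq:sys} gives
\begin{equation}\label{eq:mxi}
\frac1a\dot m+\mc L_\kappa m+\zeta(m-\xi)=-\dot\kappa_0,\qquad \frac\mu a\dot\xi=\zeta(m-\xi).
\end{equation}
In particular $\dot m\in L^2(0,T;V^*)$. Test these equations with $m$ and $\xi$ and add. Since $m-\xi=az$, we obtain the identity in \eqref{eq:energy}. The inequality follows from $\lambda_*\norm m^2\le D$. Also $\mc D\ge\nu_*E$ by \eqref{eq:nu}, and $\norm m\le\sqrt{aE}$, so the identity implies \eqref{est:E}.

The same calculation for the difference yields
\[ \tfrac12\dot q+|w|_{\tk}^2+\zeta\norm{w-\eta}^2=-((\mc L_\kappa-\mc L_{\tk})m,w)-(\dot g,w). \]
By \eqref{est:lip}, the first term on the right is at most $\frac12|w|_{\tk}^2+\frac12\beta D\norm{\kappa-\tk}^2$. By convexity, $\norm{\kappa-\tk}\le\sqrt q+\norm g$. This proves \eqref{est:diff}.
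\end{proof}

\subsection{Evolution equation}\label{subsec:evo}
\begin{proof}[Proof of Theorem \ref{thm:gwp}]
(a) By \eqref{eq:energy}, $\int_0^TD\,dt$ is bounded in terms of the data. Uniqueness and Lipschitz dependence then follow from \eqref{est:diff}, Gr\"onwall's inequality and \eqref{eq:xi}.

For existence, let $\Pi_j$ be the projection onto the first $j$ eigenfunctions of $\mc L$. It is orthogonal in $L^2$, $V$ and $V^*$. In \eqref{eq:sys}, replace $\mc L_\kappa$ by $\Pi_j\mc L_\kappa$, and project $\kappa_0$ and the data. This is a locally Lipschitz ODE for $(\kappa_j,\xi_j)$ in the range of $\Pi_j$. Its solutions satisfy \eqref{eq:energy} and \eqref{est:E}, so they are global.

By \eqref{eq:energy} and \eqref{est:equiv}, $\kappa_j$ is bounded in $L^\infty(0,T;L^2)$ and $m_j$ in $L^2(0,T;V)$. By the projected form of \eqref{eq:mxi}, $\dot m_j$ is bounded in $L^2(0,T;V^*)$. A subsequence of $m_j$ therefore converges weakly in $L^2(0,T;V)\cap H^1(0,T;V^*)$ and strongly in $L^2(0,T;L^2)$. Since $\xi_j(0)$ converges in $L^2$, formula \eqref{eq:xi} shows that $\xi_j$ converges in $C([0,T];L^2)$. Hence $\kappa_j\to\kappa$ in $L^2(0,T;L^2)$, and \eqref{est:lip} gives
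\[ \norm{(\mc L_{\kappa_j}-\mc L_\kappa)m_j}_{L^1(0,T;V^*)}\le C\norm{\kappa_j-\kappa}_{L^2(0,T;L^2)}\norm{m_j}_{L^2(0,T;V)}\to0. \]
The limit solves \eqref{eq:sys} and is continuous in $L^2\times L^2$. It takes the prescribed data because $m_j(t)\rightharpoonup m(t)$ in $L^2$ for every $t$.

(b) We estimate the approximations and omit the index $j$. By \eqref{est:lip}, $|((\p_t\mc L_\kappa)m,m)|\le\sqrt\beta\norm{\dot\kappa}D$. Since $\dot m$ lies in the range of $\Pi_j$,
\[ \dot D\le-2(\dot\kappa,\dot m)+\sqrt\beta\,\norm{\dot\kappa}D. \]
From $\dot m=\dot\kappa-\dot\kappa_0+\mu\dot z$ and $\dot\kappa=\dot z+z/\delta+\dot\kappa_0$ we get
\[ (\dot\kappa,\dot m)=\norm{\dot\kappa}^2-(\dot\kappa,\dot\kappa_0)+\mu\norm{\dot z}^2+\mu(\dot z,\dot\kappa_0)+\frac{\mu}{2\delta}\frac{d}{dt}\norm z^2. \]
Young's inequality gives $\dot{\mc D}+\norm{\dot\kappa}^2\le(2+\mu)\norm{\dot\kappa_0}^2+\frac\beta2D^2$. Consequently
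\[ \frac{d}{dt}(t\mc D)+t\norm{\dot\kappa}^2\le\mc D+(2+\mu)T\norm{\dot\kappa_0}^2+\frac\beta2\mc D\cdot(t\mc D). \]
By \eqref{eq:energy}, $\int_0^T\mc D\le E(0)+\lambda_*^{-1}\int_0^T\norm{\dot\kappa_0}^2$. Gr\"onwall's inequality and \eqref{est:equiv} now give \eqref{est:smooth}, with a constant independent of $j$ and $\delta$. The bound passes to the limit by weak lower semicontinuity.

Interpolation shows that $m\in C((0,T];H^1_0)$ with $t^{1/4}\norm m_{H^1}$ bounded. The integral in \eqref{eq:xi} belongs to $C([0,T];V)$, and the remaining assertions follow.

(c) By \eqref{est:equiv} and the inequality $(1+x/2)^{-2}\ge1-x$, we have $D\ge(1-\sqrt{\beta E})|m|_{\kappa_0}^2$. Thus
\[ \tfrac12\dot E=-\mc D\le-(1-\sqrt{\beta E})\,\nu_0E. \]
Since $\int_0^\infty\sqrt E\le\sqrt{E(0)}/\nu_*$ by \eqref{est:E}, we obtain \eqref{est:decay}.

For optimality, let $\psi\in V$ be a normalized eigenfunction of $\mc L_{\kappa_0}$ with eigenvalue $\lambda=\lambda(\kappa_0)$. Let $(x,y)$ attain the minimum in \eqref{eq:nu}, so that
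\[ \lambda(x+\mu y)=\nu_0x,\qquad \mu\lambda(x+\mu y)+\mu y/\delta=\nu_0\mu y. \]
Take the data $(\ok,z)=\varepsilon(x\psi,y\psi)$ and set $P=(x\ok+\mu yz,\psi)$. Then $|P|\le\sqrt E$ and $P(0)=\sqrt{E(0)}=\varepsilon$. By \eqref{eq:sys} and \eqref{est:lip},
\[ |\dot P+\nu_0P|=\big|(x+\mu y)((\mc L_\kappa-\mc L_{\kappa_0})m,\psi)\big|\le C\sqrt{ED}. \]
Since $\int_t^{t+1}D\le E(t)$, we have $\int_0^\infty\sqrt D\le C\varepsilon$. With \eqref{est:decay}, this gives $e^{\nu_0t}P(t)\ge\varepsilon-C\varepsilon^2$ for all $t$ and all $\varepsilon\le1$, which proves optimality. The last assertion follows from Lemma \ref{lem:tension}, as $\nu$ is continuous and nondecreasing.
\end{proof}

\subsection{Existence and uniqueness of periodic solutions}
\begin{proof}[Proof of Theorem \ref{thm:per}, parts (a) and (b)]
(a) We use the classical combination of Galerkin approximation and Brouwer's theorem. By \eqref{est:E}, the time-$T$ map of the $j$th approximate system preserves the ball
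\begin{equation}\label{eq:ball}
\sqrt E\le\frac{\sqrt a}{1-e^{-\nu_*T}}\int_0^T\norm{\dot\kappa_0}\,dt,
\end{equation}
so it has a fixed point there. (If $\mu=0$, apply this to $m_j$ alone, and let $\xi_j$ be the periodic solution of its linear equation.) For periodic functions, \eqref{eq:xi} becomes
\begin{equation}\label{eq:xiper}
\xi(t)=\frac1{a\delta}\int_0^\infty e^{-t'/(a\delta)}m(t-t')\,dt'.
\end{equation}
Since $m_j$ is bounded in $L^2(0,T;V)$, the values $\xi_j(0)$ are bounded in $V$ and hence precompact in $L^2$. The compactness argument of section \ref{subsec:evo} applies and gives a periodic solution.

(b) Fix a periodic solution, and let $G=\norm{\dot\kappa_0}_{L^\infty(\R;L^2)}$ and $R=\max_t\norm m$. By \eqref{eq:xiper}, $\norm\xi\le R$. Testing \eqref{eq:mxi} with $m$ gives
\[ \frac1{2a}\frac{d}{dt}\norm m^2+(\lambda_*+\zeta)\norm m^2\le(G+\zeta R)R. \]
By periodicity, $(\lambda_*+\zeta)R^2\le(G+\zeta R)R$. Hence $R\le G/\lambda_*$ and $E\le G^2/\lambda_*^2$. Put $h=\beta E$ and $\vartheta=9/16$. Then \eqref{eq:threshold} and \eqref{eq:energy} imply
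\[ 0\le h\le\vartheta,\qquad \dot h+\beta D\le\vartheta\lambda_*. \]
Now compare with any other solution having the same forcing. Estimate \eqref{est:diff} involves the dissipation of the periodic solution only, so
\[ \frac{d}{dt}(e^hq)\le\lambda_*\big(\vartheta e^\vartheta q-\norm w^2\big). \]
The equation $a\delta\dot\eta=w-\eta$ gives
\[ \mu\delta\frac{d}{dt}\norm\eta^2\le\frac\mu a\big(\norm w^2-\norm\eta^2\big)=\norm w^2-q. \]
Therefore $\mc F=e^hq+\lambda_*\mu\delta\norm\eta^2$ satisfies
\[ \dot{\mc F}\le-\lambda_*(1-\vartheta e^\vartheta)q,\qquad q\le\mc F\le(2+a\delta\lambda_*)q. \]
Since $\vartheta e^\vartheta<0.99$, $q$ decays exponentially. So does $\eta$, by \eqref{eq:xi}. This proves both attraction and uniqueness.
\end{proof}

\subsection{Small relaxation time limit}
\begin{proof}[Proof of Theorem \ref{thm:per}, part (c)]
Every periodic solution satisfies \eqref{eq:ball}, and $\nu_*$ is nonincreasing in $\delta$. The energies are thus bounded uniformly for $\delta\le1$. Apply \eqref{est:smooth} on $[0,2T]$, and use periodicity and \eqref{eq:xiper}. We find that $m^\delta$, $\xi^\delta$ and $\ok^\delta$ are bounded in $L^\infty(0,T;V)$, and that $\p_t\ok^\delta$ is bounded in $L^2(0,T;L^2)$. Testing $\delta\dot z+z=\delta\,\p_t\ok$ with $z$ over a period gives
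\[ \norm{\dot\xi^\delta}_{L^2(0,T;L^2)}=\delta^{-1}\norm{z^\delta}_{L^2(0,T;L^2)}\le\norm{\p_t\ok^\delta}_{L^2(0,T;L^2)}\le C. \]
By the Arzel\`a--Ascoli theorem and interpolation, $\ok^\delta$ and $\xi^\delta$ are precompact in $C([0,T];H^1)$. Along a subsequence $\delta\to0$, they and $m^\delta$ have a common limit $\ok^{\rm nw}$. Passing to the limit as in section \ref{subsec:evo} shows that $\ok^{\rm nw}$ solves the Newtonian equation. Under \eqref{eq:threshold} the limit is unique, by part (b) with $\mu=0$.

Finally, suppose that $z^\delta/\delta=\dot\xi^\delta\to0$ in $L^2(0,T;L^2)$ along a sequence $\delta\to0$. Then some limit $\ok^{\rm nw}$ is independent of time. Integrating its energy identity over a period gives $\int_0^TD=0$. Hence $\ok^{\rm nw}=0$, and the equation forces $\dot\kappa_0\equiv0$.
\end{proof}

\section{Swimming with multiple strokes}\label{sec:swim}
Throughout this section $\gamma>0$. We will prescribe a small, rapidly oscillating stroke and define $\kappa_0$ so that it is a solution. Nearby periodic solutions obey, to leading order, a linear averaged equation. We choose the stroke so that this equation has $n$ independent solutions, and then correct the stroke and all $n$ solutions at once. Generating an averaged drift from oscillations at separate frequencies is a familiar device in control theory \cite{SL}.

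\subsection{The averaged operators}
Define $\mc Q(\kappa):V\to(H^2)^*$ by
\[ (\mc Q(\kappa)m,\chi)=\int_0^1\kappa\,(W\chi'-\sigma\chi'')\,ds,\qquad\chi\in H^2(I). \]
After restriction to $\chi\in V$, we have $\mc L_\kappa=\mc L+\mc Q(\kappa)$. Write $\av{\cdot}$ for the average over a period. Since $\chi_0$ is cubic, $(m'',\chi_0'')=0$ for $m\in V$, and \eqref{eq:theta} gives
\begin{equation}\label{eq:Omega}
\Omega=\big(\av{\mc Q(\kappa)m},\chi_0\big).
\end{equation}
For $i=0,1$, introduce the differential operators
\[ P_i\phi=(1+\gamma)\phi'-(s-i)\phi'',\qquad R_i\phi=(1-\gamma)\phi'-(s-i)\phi''. \]
By a \emph{test function} we mean an element of $C_c^\infty(0,1)$. For a test function $\phi$ and $\chi\in H^2$,
\begin{equation}\label{eq:PR}
(\p_s^4\phi,P_i\chi)=((R_i\phi)'',\chi'').
\end{equation}
Indeed, for smooth $\chi$ we have $\p_s^4P_i\chi=(\gamma-3)\p_s^5\chi-(s-i)\p_s^6\chi$, so both sides equal $(R_i\phi,\p_s^4\chi)$. The general case follows by density.

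\begin{lemma}\label{lem:expand}
We have $\mc Q(\kappa)=b(\kappa,\kappa)+\mc Q_4(\kappa)$, where $\mc Q_4$ is analytic on $L^2$ and vanishes to fourth order at $0$. Here $b$ is the bounded, operator-valued bilinear map on $L^2\times L^2$ given by
\begin{equation}\label{eq:b}
(b(u,v)\phi,\chi)=\frac1\beta\int_0^1u(s)\Big(P_1\chi(s)\int_0^sv\,P_0\phi+P_0\chi(s)\int_s^1v\,P_1\phi\Big)ds.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tension}, $\sigma$ and $W$ are odd analytic functions of $\kappa$. For $m=\phi$, their derivatives $\sigma_1,W_1$ at $\kappa=0$ in the direction $v$ are determined by
\[ W_1=\beta(\sigma_1'+v\phi'),\qquad W_1'=-v\phi'',\qquad\sigma_1\in H^1_0. \]
Let $A_0=\int_0^svP_0\phi$ and $A_1=\int_s^1vP_1\phi$. The identities $P_0\phi-P_1\phi=-\phi''$ and $(s-1)P_0\phi-sP_1\phi=-\beta\phi'$ show that
\[ W_1=A_0+A_1,\qquad \beta\sigma_1=(s-1)A_0+sA_1. \]
Thus $\beta(W_1\chi'-\sigma_1\chi'')=A_0P_1\chi+A_1P_0\chi$, which gives \eqref{eq:b}.
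\end{proof}

To a pair of test functions $(\phi,\psi)$ we associate the operator $B_{\phi,\psi}:L^2\to(H^2)^*$,
\[ B_{\phi,\psi}v=\tfrac12\big[b(\p_s^4\psi,v)+b(v,\p_s^4\psi)\big]\phi-\tfrac12\big[b(\p_s^4\phi,v)+b(v,\p_s^4\phi)\big]\psi. \]
Call the pair \emph{separated} if $\phi\in C_c^\infty(0,\frac23)$, $\psi\in C_c^\infty(\frac13,1)$, and the support of $\phi$ lies to the left of that of $\psi$. In this case $b(v,\p_s^4\psi)\phi=b(v,\p_s^4\phi)\psi=0$, and \eqref{eq:b} gives
\[ 2\beta\,(B_{\phi,\psi}v,\chi)=(v,P_0\phi)(\p_s^4\psi,P_1\chi)-(v,P_1\psi)(\p_s^4\phi,P_0\chi). \]
By \eqref{eq:PR}, a separated pair therefore satisfies
\begin{equation}\label{eq:K}
K_{\phi,\psi}v:=\mc L^{-1}B_{\phi,\psi}v=\frac{(v,P_0\phi)R_1\psi-(v,P_1\psi)R_0\phi}{2\beta},\qquad(B_{\phi,\psi}v,\chi_0)=0.
\end{equation}
Let $\mc K$ be the linear span of the operators $K_{\phi,\psi}$ over separated pairs. Each element of $\mc K$ has finite rank and takes values in
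\[ \mc S=R_0\,C_c^\infty(0,\tfrac23)+R_1\,C_c^\infty(\tfrac13,1). \]

To make the strokes turn, we need one pair that is not separated. Fix a nonzero $\phi^0\in C_c^\infty(\frac23,1)$, and set
\[ \psi^0=(\phi^0)',\qquad \Theta(v)=(B_{\phi^0,\psi^0}v,\chi_0). \]

\begin{lemma}\label{lem:onto}
For every $n$ there are $u_1,\dots,u_n\in\mc S$ with $\Theta(u_j)=j$ such that the map $K\mapsto(Ku_1,\dots,Ku_n)$ sends $\mc K$ onto $\mc S^n$.
\end{lemma}

\begin{proof}
For $k=1,\dots,n$, choose nonzero functions
\[ \phi_k\in C_c^\infty(\tfrac16,\tfrac13),\qquad f_k\in C_c^\infty(\tfrac13,\tfrac23),\qquad\psi_k\in C_c^\infty(\tfrac23,1), \]
all with disjoint supports. Put
\[ \wh\phi_k=(3-\gamma)f_k'-(s-1)f_k'',\qquad\wh\psi_k=(3-\gamma)f_k'-sf_k''. \]
Direct calculation gives
\begin{equation}\label{eq:coincide}
R_0\wh\phi_k=R_1\wh\psi_k=(1-\gamma)(2-\gamma)f_k''-(1-\gamma)(2s-1)f_k'''+s(s-1)\p_s^4f_k.
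\end{equation}
Since $P_i=R_i+2\gamma\p_s$, it follows that $P_0\wh\phi_k-P_1\wh\psi_k=2\gamma f_k'''$.

A nonzero test function cannot solve a linear homogeneous ODE with smooth coefficients whose leading coefficient has no zero in $(0,1)$. Because $\gamma>0$, every nontrivial linear relation between $P_0\wh\phi_k$ and $P_1\wh\psi_k$ would be such an ODE for $f_k$. For the same reason, $P_0\phi_k$ and $P_1\psi_k$ are nonzero. Hence the $4n$ test functions $P_0\phi_k$, $P_1\psi_k$, $P_0\wh\phi_k$, $P_1\wh\psi_k$ are linearly independent.

They remain independent as functionals on $\mc S$. Indeed, a test function $g$ orthogonal to $\mc S$ solves the adjoint equations $R_0^*g=0$ on $(0,\frac23)$ and $R_1^*g=0$ on $(\frac13,1)$, and so vanishes. We may thus choose $u_j\in\mc S$ with
\begin{equation}\label{eq:moments}
(u_j,P_0\phi_k)=(u_j,P_1\psi_k)=(u_j,P_1\wh\psi_k)=\delta_{jk},\qquad(u_j,P_0\wh\phi_k)=0,
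\end{equation}
where $\delta_{jk}$ is the Kronecker symbol.

Let $\mc R\subset\mc S^n$ be the range of the map in the lemma. Write $g\bm e_i$ for the tuple with $g$ in position $i$ and zeros elsewhere. We apply \eqref{eq:K} and \eqref{eq:moments} to four families of separated pairs.
\begin{enumerate}
\item The pair $(\wh\phi_k,\psi_i)$ shows that $(R_0\wh\phi_k)\bm e_i\in\mc R$.
\item The pair $(\phi_i,\wh\psi_k)$ shows that $(R_1\wh\psi_k)\bm e_i-(R_0\phi_i)\bm e_k\in\mc R$. By (1) and \eqref{eq:coincide}, $(R_0\phi_i)\bm e_k\in\mc R$ for all $i,k$.
\item For any $\psi\in C_c^\infty(\frac13,1)$, the pair $(\phi_i,\psi)$ and (2) show that $(R_1\psi)\bm e_i\in\mc R$.
\item For any $\phi\in C_c^\infty(0,\frac23)$, the pair $(\phi,\psi_i)$ and (3) show that $(R_0\phi)\bm e_i\in\mc R$.
\end{enumerate}
Therefore $\mc R=\mc S^n$.

It remains to arrange that $\Theta(u_j)=j$. For $v$ supported in $(0,\frac16)$, formulas \eqref{eq:b} and \eqref{eq:PR} give
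\[ \Theta(v)=\frac{(v,P_0\chi_0)}{2\beta}\Big[(\p_s^4\psi^0,P_1\phi^0)-(\p_s^4\phi^0,P_1\psi^0)\Big]=\frac\gamma\beta\,\norm{\p_s^3\phi^0}^2\,(v,P_0\chi_0), \]
since the bracket equals $(\p_s^4\phi^0,(R_1-P_1)\psi^0)$. Now $P_0\chi_0=6\gamma s+6(1-\gamma)s^2$, and
\[ R_0^*P_0\chi_0=-6\gamma(3-\gamma)-12(1-\gamma)(4-\gamma)s \]
is a nonzero polynomial for every $\gamma$. So some $v\in R_0C_c^\infty(0,\frac16)\subset\mc S$ has $\Theta(v)\ne0$. Adding a suitable multiple of $v$ to each $u_j$ gives $\Theta(u_j)=j$ and preserves \eqref{eq:moments}.
\end{proof}

\subsection{The linear problem at high frequency}
Set $\varepsilon=\omega^{-1/2}\le1$, and use the fast time $r=\omega t\in\T=\R/2\pi\mathbb Z$, with normalized measure. A periodic change $v$ in the curvature changes $\xi$ by the periodic solution of $\delta\omega\eta_r+\eta=v$. It therefore changes $m$ by $Mv=av-\mu\eta$. On the mode $e^{ilr}$, the operator $M$ is multiplication by
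\[ M_l=1+\mu\frac{i\delta\omega l}{1+i\delta\omega l},\qquad \operatorname{Re}M_l\ge1,\quad l\operatorname{Im}M_l\ge0,\quad|M_l|\le a. \]
Let $Z=C(\T;L^2)\cap L^2(\T;V)$, with the norm
\[ \norm v_Z=\norm{\av v}_V+\varepsilon^{-1/2}\norm{v-\av v}_{C(\T;L^2)}+\varepsilon^{1/2}\norm{v-\av v}_{L^2(\T;V)}. \]

\begin{lemma}\label{lem:linear}
For $f\in L^2(\T;V^*)$, the equation $\omega v_r+\mc LMv=f$ has a unique solution $v=Sf\in Z$, and
\[ \norm{Sf-\mc L^{-1}\av f}_Z\le3\varepsilon^{1/2}\norm f_{L^2(\T;V^*)}. \]
\end{lemma}

\begin{proof}
Expand in the modes $e^{ilr}$ and the eigenfunctions of $\mc L$, whose eigenvalues we call $\lambda_k$. The equation reads $v_{lk}=f_{lk}/(i\omega l+\lambda_kM_l)$, and $|i\omega l+\lambda_kM_l|^2\ge\omega^2l^2+\lambda_k^2$. Thus $\av v=\mc L^{-1}\av f$ and $\norm{v-\av v}_{L^2(\T;V)}\le\norm f_{L^2(\T;V^*)}$. By the Cauchy--Schwarz inequality,
\[ \sum_k\Big(\sum_{l\ne0}|v_{lk}|\Big)^2\le\sum_k\Big(\sum_l\frac{|f_{lk}|^2}{\lambda_k}\Big)\sum_{l\ne0}\frac{\lambda_k}{\omega^2l^2+\lambda_k^2}\le\frac\pi\omega\norm f_{L^2(\T;V^*)}^2. \]
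Hence $\norm{v-\av v}_{C(\T;L^2)}\le\sqrt\pi\,\varepsilon\norm f_{L^2(\T;V^*)}$, and the lemma follows.
\end{proof}

\subsection{Construction of the strokes}
\begin{proof}[Proof of Theorem \ref{thm:many}]
\emph{Step 1: parameters.} Take $u_1,\dots,u_n$ from Lemma \ref{lem:onto}, and choose $K^0\in\mc K$ with $K^0u_j=-u_j$ for all $j$. The range of $K^0$ is a finite-dimensional subspace of $\mc S$. By Lemma \ref{lem:onto} again, there is a bounded linear map $\bm y\mapsto K^1[\bm y]$ from $V^n$ into a finite-dimensional subspace of $\mc K$ such that $K^1[\bm y]u_j=-K^0y_j$ for all $j$. Then
\begin{equation}\label{eq:cancel}
\big({\rm Id}+K^0+K^1[\bm y]\big)(u_j+y_j)=y_j+K^1[\bm y]y_j.
\end{equation}
There are finitely many fixed separated pairs $(\phi^i,\psi^i)$ and continuous affine functions $c_i$ on $V^n$ such that
\[ K^0+K^1[\bm y]=\sum_{i=1}^Jc_i(\bm y)K_{\phi^i,\psi^i}. \]
We also include the pair $(\phi^0,\psi^0)$, with a constant coefficient $c_0=\varrho\in(0,1]$ to be chosen later.

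\medskip
\emph{Step 2: the forcing.} Given the coefficients $c_i$, let $l_i=2i+1$ and
\[ p=\sum_{i=0}^J\big(\phi^i\cos l_ir+c_il_i\psi^i\sin l_ir\big),\qquad k=\p_s^4\sum_{i=0}^J\big(c_i\psi^i\cos l_ir-l_i^{-1}\phi^i\sin l_ir\big). \]
Then $k_r=-\mc Lp$ and $\av p=0$. For $v$ independent of $r$, orthogonality of the harmonics gives
\begin{equation}\label{eq:average}
\big\langle[b(k,v)+b(v,k)+b(v,v)]p\big\rangle=\sum_{i=0}^Jc_iB_{\phi^i,\psi^i}v.
\end{equation}
Define
\[ \kappa^*=\varepsilon k,\qquad p^\varepsilon=\mc L_{\varepsilon k}^{-1}\mc Lp,\qquad m^*=\varepsilon^{-1}p^\varepsilon, \]
so that $\dot\kappa^*+\mc L_{\kappa^*}m^*=0$. Let $\xi^*$ be the periodic solution of $a\delta\dot\xi^*+\xi^*=m^*$, and set
\[ \kappa_0=\kappa^*-\frac{m^*+\mu\xi^*}{a}. \]
For this forcing, $(\kappa^*,m^*,\xi^*)$ is an exact periodic solution of \eqref{eq:sys}. The $l_i$ are odd and $\mc L_\kappa$ is even in $\kappa$, so $\kappa^*$, $m^*$, $\xi^*$ and $\kappa_0$ all change sign under $r\mapsto r+\pi$. Hence $\av{\mc Q(\kappa^*)m^*}=0$, and this solution has $\Omega=0$.

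The forcing is smooth. By Lemma \ref{lem:tension}, $m^*$ and the associated $\sigma,N,W$ are smooth in time with values in $V$, $H^1_0$, $L^2$ and $L^2$, respectively. Repeated use of \eqref{eq:NW}, $W_s=-\kappa^*N$ and $N_{ss}=(\kappa^*W)_s-\dot\kappa^*$ gives the same with values in every Sobolev space.

\medskip
\emph{Step 3: nearby solutions.} For the same forcing, we seek periodic solutions of the form
\[ \kappa=\varepsilon(k+v),\qquad m=m^*+\varepsilon Mv,\qquad v\in Z. \]
We have $\mc Q(\kappa)m=\mc Q(\kappa^*)m^*+\varepsilon\mc N(v)$, where
\[ \mc N(v)=\varepsilon^{-2}\big[\mc Q(\varepsilon(k+v))-\mc Q(\varepsilon k)\big]p^\varepsilon+\mc Q(\varepsilon(k+v))Mv. \]
The system \eqref{eq:sys} thus reduces to $\omega v_r+\mc LMv+\mc N(v)=0$, that is, to $v+S\mc N(v)=0$. By \eqref{eq:Omega}, the corresponding solution has
\begin{equation}\label{eq:Omega2}
\Omega=\varepsilon\,(\av{\mc N(v)},\chi_0).
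\end{equation}

For $\bm y$ in the unit ball of $Z^n$, take $c_i=c_i(\av{\bm y})$ for $i\ge1$, and $v_j=u_j+y_j$. The forcing now depends on $\bm y$, but it is the same for all $j$. We write $O(\epsilon')$ for a function of $\bm y$ whose norm and Lipschitz constant on this ball are at most $C\epsilon'$, with $C$ independent of $\varrho$ and of small $\varepsilon$.

By the definition of $Z$, we have $v_j=\av{v_j}+O(\varepsilon^{1/2})$ in $C(\T;L^2)$ and $Mv_j=O(\varepsilon^{-1/2})$ in $L^2(\T;V)$. The functions $k$ and $p$ are affine in the $c_i$. Lemma \ref{lem:expand} therefore gives, uniformly in $r$,
\[ \mc Q(\varepsilon(k+v_j))=\varepsilon^2b(k+v_j,k+v_j)+O(\varepsilon^4), \]
and likewise for $\mc Q(\varepsilon k)$. In particular $p^\varepsilon=p+O(\varepsilon^2)$ in $C(\T;V)$. Consequently
\[ \mc N(v_j)=\big[b(k,\av{v_j})+b(\av{v_j},k)+b(\av{v_j},\av{v_j})\big]p+O(\varepsilon^{1/2})\quad\text{in }L^2(\T;(H^2)^*). \]
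Thus $\mc N(v_j)=O(1)$ and, by \eqref{eq:average},
\begin{equation}\label{eq:avN}
\av{\mc N(v_j)}=\sum_{i=0}^Jc_iB_{\phi^i,\psi^i}\av{v_j}+O(\varepsilon^{1/2}).
\end{equation}
Combining Lemma \ref{lem:linear} with \eqref{eq:avN}, \eqref{eq:K} and \eqref{eq:cancel}, we find that
\[ v_j+S\mc N(v_j)=y_j+K^1[\av{\bm y}]\av{y_j}+O(\varrho+\varepsilon^{1/2})\quad\text{in }Z. \]
The $n$ equations $v_j+S\mc N(v_j)=0$ therefore take the form
\[ y_j=-K^1[\av{\bm y}]\av{y_j}+O(\varrho+\varepsilon^{1/2}),\qquad j=1,\dots,n. \]
The first term on the right is quadratic in $\bm y$, with a bound independent of $\varrho$ and $\varepsilon$. For small $\varrho$ and $\varepsilon$, the right side is a contraction of a fixed small ball in $Z^n$. Its fixed point satisfies $\norm{\bm y}_{Z^n}\le C(\varrho+\varepsilon^{1/2})$. It determines one forcing $\kappa_0$ and $n$ periodic solutions for that forcing.

\medskip
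\emph{Step 4: angular velocities.} By \eqref{eq:K}, separated pairs contribute nothing when \eqref{eq:avN} is tested with $\chi_0$. So $(\av{\mc N(v_j)},\chi_0)$ differs from $\varrho\,\Theta(u_j+\av{y_j})$ by at most $C\varepsilon^{1/2}$. Since $\Theta(u_j)=j$, formula \eqref{eq:Omega2} gives
\[ \Big|\frac{\Omega_j}{\varepsilon\varrho}-j\Big|\le C\Big(\varrho+\frac{\varepsilon^{1/2}}{\varrho}\Big). \]
Fix $\varrho$ small. For all sufficiently small $\varepsilon$ the right side is less than $\frac12$, and so $0<\Omega_1<\dots<\Omega_n$.

Finally, $\kappa_0$ changes sign after half a period, and $\mc L_\kappa$ and $\mc Q(\kappa)$ are even in $\kappa$. The map $(\ok,\xi)(t)\mapsto-(\ok,\xi)(t+\pi/\omega)$ thus sends periodic solutions to periodic solutions and reverses $\Omega$. This supplies the remaining $n$ solutions.
\end{proof}

\end{document}
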